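\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\ind}{\mathbf 1}

\title{Uniform Tail Estimates for Join-the-Shortest-Queue at Every Load}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the stationary tail of the number of jobs $S$ in the join-the-shortest-queue (JSQ) system with $n$ exponential servers and load $1-\epsilon$, for all $n$, all $\epsilon\in(0,1)$ and all thresholds $k$. Up to absolute constant factors, $\PP(S\ge k)$ equals the $M/M/n$ tail multiplied by $1+\min\{(k-n)^+,n\}/(n\epsilon+1/\epsilon)$. More precisely, an explicit reweighting of the $M/M/n$ law approximates the tail with a relative error that is uniform in $k$ and vanishes whenever $\epsilon\sqrt n$ tends to $0$ or to $\infty$. In the remaining Halfin--Whitt window, the approximation becomes asymptotically exact after a correction by the known diffusion limit, and we find the exponent and the polynomial prefactor of the tail of that limit. The earlier non-asymptotic bound with the correct decay rate required $n\epsilon\log(1/\epsilon)$ to be small and lost a factor linear in the threshold. In that range we identify the best possible prefactor to first order. The proof rests on a state space collapse estimate that holds conditionally on the number of jobs.
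\end{abstract}

\section{Introduction}

Join-the-shortest-queue (JSQ) is the standard benchmark for routing jobs to parallel servers. Its stationary distribution has no known closed form for a general number of servers $n$, so the theory is organized by asymptotic regimes. One writes the load as $\rho=1-\epsilon$, takes $\epsilon$ of order $n^{-\alpha}$, and proves a separate limit theorem for each range of $\alpha$. Such theorems describe the bulk of the distribution. They say little about the small probabilities that appear in performance guarantees.

Jhunjhunwala, Hurtado-Lange and Maguluri \cite{JHM} proved a tail bound that holds before any limit is taken. Let $S$ be the stationary number of jobs and $\theta_n=\epsilon^{-1}\log(1/\rho)$. Their Theorem~2 states that, if $n\epsilon\log(1/\epsilon)<1/384$, then
\begin{equation}\label{eq:old}
\PP(\epsilon S>x)\le 2ex\,\big(1+\kappa_2\,n\epsilon\log(1/\epsilon)\big)\,e^{-\theta_nx},\qquad x>1-\epsilon,
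\end{equation}
with an explicit constant $\kappa_2$. The rate $\theta_n$ is exact. However, the hypothesis excludes every regime with $\alpha\le1$, and the prefactor grows with $x$. In this paper we remove the hypothesis and find the true prefactor.

\subsection{Main contribution}

Let $M$ be the stationary number of jobs in the $M/M/n$ queue with the same load, and put $\beta=\epsilon\sqrt n$. The notation $A\asymp B$ means that $A/B$ lies between two positive absolute constants.

\begin{itemize}
\item \textbf{Tail probability.} For all $n$, $\epsilon$ and $k$,
\begin{equation}\label{eq:order}
\PP(S\ge k)\asymp\PP(M\ge k)\left(1+\frac{\min\{(k-n)^+,\,n\}}{n\epsilon+1/\epsilon}\right).
\end{equation}
Thus keeping separate queues inflates tail probabilities by a factor of order at most $\sqrt n$, and the worst case occurs in the Halfin--Whitt regime. This follows from Theorem~\ref{thm:main}, which gives an explicit approximation whose \emph{relative} error is uniform in $k$. Table~\ref{tab} lists the errors.

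\item \textbf{Optimal prefactor.} At every load, $\PP(\epsilon S>x)\le\Gamma e^{-\theta_nx}$ with $\Gamma$ independent of $x$. Corollary~\ref{cor:pref} gives the order of the best $\Gamma$. It also shows that $\Gamma=1+(4-e+o(1))n\epsilon$ when $n\to\infty$ and $n\epsilon\to0$. So both the factor $2ex$ and the logarithm in \eqref{eq:old} can be dropped.

\item \textbf{Halfin--Whitt tail.} For fixed $\beta$, the known limit of $(S-n)/\sqrt n$ has tail asymptotic to $c_\beta\,ye^{-\beta y}$. Combined with that limit, our approximation has vanishing relative error in this regime too (Corollary~\ref{cor:hw}).
\end{itemize}

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l|l}
$\epsilon\asymp n^{-\alpha}$ & Regime & $\PP(S\ge n+j)/\PP(M\ge n+j)$ & Error in Theorem~\ref{thm:main}\\\hline
$0\le\alpha<\frac12$ & Fixed load, sub-Halfin--Whitt & $1+\min\{j,n\}/n^{1-\alpha}$ & $n^{2\alpha-1}$\\
$\alpha=\frac12$ & Halfin--Whitt & $1+\min\{j,n\}/\sqrt n$ & bounded\\
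$\frac12<\alpha<1$ & Super-Halfin--Whitt & $1+\min\{j,n\}/n^{\alpha}$ & $n^{1-2\alpha}$\\
$\alpha=1$ & Nondegenerate slowdown & $1$ & $n^{-1}$\\
$\alpha>1$ & Super-slowdown & $1$ & $n^{-\alpha}$
\end{tabular}
\caption{The third column holds up to constant factors, and the fourth up to powers of $\log n$.}
\label{tab}
\end{table}

\subsection{Key aspects of our approach}

We work with $u_k=\rho^{-k}\PP(S=k)$ instead of the moment generating function. Flow balance shows that $u_k$ increases in $k$, at a rate given by the mean number of idle servers when $S=k$. This monotonicity replaces Markov's inequality, which is the source of the factor $x$ in \eqref{eq:old}.

The task is then to estimate idleness at each level $k$, however unlikely that level is. We do this in three steps. First, bounded test functions control the imbalance of the queues at a given level, in terms of an upper envelope for $u$. Second, a test function that is quadratic in the number of idle servers turns this control into an approximate difference equation for $u$. Third, the error in that equation is a small multiple of the envelope, so the estimate closes on itself.

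\subsection{Related work}

For a fixed number of servers, geometric tail asymptotics go back to Kingman \cite{Kingman} for $n=2$; see also Foley and McDonald \cite{FM}. Kobayashi, Sakuma and Miyazawa \cite{KSM} obtained them for every fixed $n$, with constants whose dependence on $n$ and $\rho$ is not determined. These works already use a change of measure by $\rho^{-S}$. Halfin \cite{Halfin} bounded the law of $S$ for two queues by means of balance equations.

In the many-server setting, Liu and Ying \cite{LY} studied the sub-Halfin--Whitt regime. Eschenfeldt and Gamarnik \cite{EG} found the Halfin--Whitt diffusion, and Braverman \cite{Braverman} proved convergence in steady state. Banerjee and Mukherjee \cite{BM1,BM2} bounded the tails of the coordinates of this diffusion up to constants in the exponent. For $\frac12<\alpha<1$, Zhao, Banerjee and Mukherjee \cite{ZBM} proved a Gamma limit and stretched-exponential tail bounds. For $\alpha=1$, Gupta and Walton \cite{GW} found the diffusion limit. Recently You \cite{You} proved stationary convergence for $\alpha=1$, throughout the super-Halfin--Whitt window, and in the Halfin--Whitt regime, for a class of policies that contains JSQ. His convergence is in Wasserstein distances of order below two. Finite-horizon large deviations are treated in \cite{BFW}, and tail bounds for JSQ with abandonment in \cite{WM}. We know of no earlier estimate of the stationary tail of JSQ that is sharp uniformly in $n$, $\epsilon$ and $k$.

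We borrow three ideas. The picture of the idle servers as a fast single-server queue is due to Gupta and Walton \cite{GW}, and our weight reduces to theirs as $\epsilon\to0$. Polynomial test functions in steady state belong to the drift method \cite{ES}. The sum of exponentials in Lemma~\ref{lem:long} is a one-sided variant of the Lyapunov function in \cite{JHM,PTW}.

\section{Join-the-shortest queue system}\label{sec:jsq}

\subsection{Model}

There are $n\ge1$ servers, each with an unlimited buffer and independent exponential service times of mean one. Jobs arrive in a Poisson stream of rate $\lambda=n\rho$, where $\rho=1-\epsilon\in(0,1)$. Each job joins a shortest queue, with ties broken at random. The chain is positive recurrent. Let $\LL$ be its generator, $(q_1,\dots,q_n)$ its stationary vector, $S=\sum_iq_i$ and $p_k=\PP(S=k)$.

For the $M/M/n$ queue put $m_k=\PP(M=k)$, so that $\lambda m_{k-1}=\min\{k,n\}\,m_k$. Define
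\[
\Phi_j=e^{1-y}(\epsilon+\rho y)^{1/\rho},\qquad\text{where } y=\min\{j^+/n,1\},
\]
and let $\hat S$ be the random variable with
\[
\PP(\hat S=k)\ \propto\ m_k\,\Phi_{k-n},\qquad k\ge0 .
\]
For $j\ge0$ put $x_j=n\epsilon+\rho\min\{j,n\}$ and $\xi_j=x_j/\sqrt n$. Using $\epsilon^{\epsilon/\rho}\ge e^{-1}$, one checks that
\begin{equation}\label{eq:Phi}
\max\{n\epsilon,\min\{j,n\}\}\le x_j\le n,\qquad
\frac{x_j}{en}\le\Phi_j\le\frac{e\,x_j}{n},\qquad
\frac{d}{dj}\log\Phi_j=\frac1{x_j}-\frac1n .
\end{equation}
In particular $\Phi$ is nondecreasing, and $\Phi_j=1$ for $j\ge n$. Throughout, $C$, $c$ and the constants in $O(\cdot)$ are absolute and may change from line to line.

\subsection{Results for JSQ system}

Recall that $\beta=\epsilon\sqrt n$, and set
\[
\Delta=\begin{cases}\epsilon\log^5(2n),& n\epsilon\le1,\\
(\beta+\beta^{-1})^{-2}\log^5(\beta+\beta^{-1}),& n\epsilon>1.\end{cases}
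\]
This quantity is bounded by an absolute constant. It tends to zero when $\beta\to0$ and when $\beta\to\infty$.

\begin{theorem}\label{thm:main}
For all $n\ge1$, $\epsilon\in(0,1)$ and integers $k\ge0$,
\[
e^{-C\Delta}\le\frac{\PP(S\ge k)}{\PP(\hat S\ge k)}\le e^{C\Delta}.
\]
\end{theorem}

\begin{corollary}\label{cor:order}
The estimate \eqref{eq:order} holds for all $n\ge1$, $\epsilon\in(0,1)$ and integers $k\ge0$.
\end{corollary}

The next result is the direct counterpart of \eqref{eq:old}. Let $I$ be the number of idle servers.

\begin{corollary}\label{cor:pref}
The sequence $\rho^{-k}\PP(S\ge k)$ is nondecreasing, starts at $1$, and has the finite limit $\Gamma=\EE[I\rho^{-S}]/(n\epsilon)$. Hence
\[
(1-\epsilon)e^{-\theta_nx}\le\PP(\epsilon S>x)\le\Gamma e^{-\theta_nx},\qquad x\ge0,
\]
and $\Gamma$ cannot be replaced by a smaller constant. For all $n$ and $\epsilon$,
\[
\Gamma\asymp\rho^{-n}\,\PP(M\ge n)\,\big(1+\min\{n\epsilon,1/\epsilon\}\big).
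\]
If $n\epsilon\le1/2$, then
\[
\Gamma=1+(4-e)\,n\epsilon+O\big(n^2\epsilon^2+\epsilon\log^5(2n)\big).
\]
\end{corollary}

\begin{remark}
Claim~1 of \cite{JHM} bounds $\EE[I\rho^{-S}]$ by a limiting argument in the exponent. So the formula for $\Gamma$ also deletes $2ex$ from \eqref{eq:old} while keeping its explicit constants. The lower bound in \cite{JHM} is printed with the factor $(1-\epsilon)^{-1}$. The case $n=1$ shows that it should be $1-\epsilon$.
\end{remark}

For the Halfin--Whitt regime we use the following known fact. If $\epsilon=\beta/\sqrt n$ with $\beta>0$ fixed, then $(S-n)/\sqrt n$ converges in distribution to a random variable $Y$. It is the sum of the two coordinates of the stationary Eschenfeldt--Gamarnik diffusion; see \cite[Proposition~1]{Braverman} and \cite[Section~2.1]{You}. Let $\hat Y$ have density proportional to $(\beta+y^+)\exp(-\beta y-(y^-)^2/2)$, and put $\psi(y)=\PP(Y\ge y)/\PP(\hat Y\ge y)$.

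\begin{corollary}\label{cor:hw}
Fix $\beta>0$ and let $\epsilon=\beta/\sqrt n$. Then $\psi\asymp1$, and as $n\to\infty$,
\[
\sup_{k\ge0}\left|\frac{\PP(S\ge k)}{\PP(\hat S\ge k)}-\psi\Big(\frac{k-n}{\sqrt n}\Big)\right|\to0 .
\]
Moreover, there is $c_\beta\in(0,\infty)$ such that, as $y\to\infty$,
\[
\PP(Y\ge y)=c_\beta\,(y+\beta+\beta^{-1})\,e^{-\beta y}\,\big(1+O(y^{-2}\log^4y)\big).
\]
\end{corollary}

\subsubsection{Discussion on terms in Theorem~\ref{thm:main}}

\begin{itemize}
\item \textbf{Pooled tail.} The factor $m_k$ describes a system in which no server idles while a job waits. It carries all of the exponential decay.

\item \textbf{Cost of separate queues.} The weight $\Phi$ has the following heuristic origin. When $S=n+j$, about $(n-j)^+$ servers hold exactly one job. After tilting by $\rho^{-S}$, idle servers appear at rate $\rho(n-j)^+=n-x_j$ and disappear at rate $n$. Their mean number is therefore about $(n-x_j)/x_j$. Dividing by $n$ gives the logarithmic derivative in \eqref{eq:Phi}.

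\item \textbf{Approximation error.} This heuristic needs $x_j$ to be much larger than $\sqrt n$, which fails at typical levels only when $\beta$ is of order one. We have not computed the absolute constants or optimized the powers of the logarithms. We also have no closed form for $\psi$ or $c_\beta$.
\end{itemize}

\subsection{State space collapse for JSQ system}

For $\ell\ge0$ let
\[
Q_\ell=\#\{i:q_i\ge\ell\},\qquad T_\ell=\sum_i(q_i-\ell)^+,\qquad D_\ell=\sum_i(\ell-q_i)^+,
\]
so that $T_\ell-D_\ell=S-n\ell$. Then $I=D_1$, and $W=T_1$ is the number of waiting jobs. Let $N=n-I-Q_2$ be the number of servers with exactly one job, and let $R=\min\{T_2,D_2\}$. Since $D_2=N+2I$,
\begin{equation}\label{eq:N}
N=(2n-S)^++R-2I .
\end{equation}
For a random variable $X$ write
\[
\nu(X)=\EE[\rho^{-S}X],\qquad \nu_k(X)=\rho^{-k}\EE[X;S=k],\qquad u_k=\nu_k(1),
\]
with $u_k=0$ for $k<0$. Events are identified with their indicators. By Lemma~\ref{lem:bal} below, $u_k$ increases to a finite limit $u_\infty$. Finally, put
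\[
\iota_j=\frac n{x_j}\log\xi_j,\qquad r_j=\frac{400\,n\log n}{\min\{n,\sqrt n+|j-n|\}} .
\]

\begin{proposition}\label{prop:ssc}
Let $n\ge36$ and let $j\ge0$ be an integer.
\begin{enumerate}
\item[(a)] For $k\ge2n$, we have $u_\infty-u_k\le Cn^5e^{-k/(16n)}u_\infty$.
\item[(b)] $\nu_{n+j}(R>r_j)\le Cn^{-10}u_\infty$.
\item[(c)] Suppose that $\xi_j\ge e^2$ and that a number $U$ satisfies
\begin{equation}\label{eq:U}
U\ge u_\infty/n,\qquad u_{n+j+s}\le U(1+s^+/x_j)\quad\text{for all }s\in\mathbb Z .
\end{equation}
Then $\nu_{n+j}\big((I+1)^p\big)\le CU\iota_j^p$ for $p=1,2,3$.
\item[(d)] If the assumptions of (c) hold with $j=0$, then $\EE[We^{\epsilon W/2}]\le Cn\rho^nU$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:ssc}. It will turn out that $U$ may be taken of order $u_{n+j}$ once $\xi_j$ is large enough. Parts (b) and (c) then bound $R$ and $I$ \emph{conditionally} on $S=n+j$. This is why no relation between $n$ and $\epsilon$ is needed.

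\subsection{Proof of Theorem~\ref{thm:main} and its corollaries}

The following lemma is proved in Appendix~\ref{app:lem}.

\begin{lemma}\label{lem:bal}
The following hold for all $n$ and $\epsilon$.
\begin{enumerate}
\item[(a)] $u_k-u_{k-1}=\nu_k(I)/n$ for $k\ge0$.
\item[(b)] The ratio $w_k=p_k/m_k$ is nondecreasing. For $1\le k\le n$, we have $w_k-w_{k-1}=\EE[W;S=k]/(\lambda m_{k-1})$.
\item[(c)] If $k\ge n$ and $t>k-n$, then $\nu_k(W\ge t)\le\nu_{k+1}(W\ge t)$.
\item[(d)] Let $G\ge0$ satisfy $\sum_kG(k)u_k<\infty$. Write $G=G(S)$ and $G_\pm=G(S\pm1)$. For every function $\phi$,
\[
\nu\Big(nG_+\big[\phi(I)-\phi((I-1)^+)\big]-\rho NG_-\big[\phi(I+1)-\phi(I)\big]\Big)=\nu\big(\phi(I)\,\mathcal AG\big),
\]
where $\mathcal AG=n(G_+-2G+G_-)+(n\epsilon+\rho I)(G-G_-)+\epsilon IG$.
\item[(e)] There is $C_n<\infty$, depending only on $n$, such that $u_\infty\le C_nu_0$ and $\sum_{k\ge0}(1-u_k/u_\infty)\le C_n$.
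\end{enumerate}
\end{lemma}

The main step is an estimate for point probabilities. Put $\eta(\xi)=\xi^{-2}\log^4\xi$, which decreases on $[e^2,\infty)$. Let $J=\lceil96n\log n\rceil$ and
\[
\delta_j=\eta(\xi_j)\,e^{-(j-J)^+/(16n)} .
\]

\begin{proposition}\label{prop:local}
There is an absolute constant $K\ge e^2$ such that, for every integer $j\ge0$ with $\xi_j\ge K$,
\[
\left|\frac{p_{n+j}}{u_\infty\rho^{n+j}\Phi_j}-1\right|\le\min\{1/3,\ C\delta_j\}.
\]
\end{proposition}

\begin{proof}
We fix $K\ge e^2$ at the end, and no constant before that depends on it. Since $\xi_j\le\sqrt n$, we may assume $n\ge K^2$. Let $j_0$ be the least $j\ge0$ with $\xi_j\ge K$, and put
\[
v_j=u_{n+j}/\Phi_j,\qquad v^*=\sup_{j\ge j_0}v_j\in[u_\infty,\infty).
\]
For $j\ge j_0$, condition \eqref{eq:U} holds with $U_j=ev^*x_j/n$. This follows from \eqref{eq:Phi}, the monotonicity of $u$, and $x_{j+s}\le x_j+s$ for $s\ge0$. We shall prove
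\begin{equation}\label{eq:boot}
|v_i-u_\infty|\le C_1v^*\eta(\xi_i),\qquad i\ge j_0 .
\end{equation}
For $i\ge J$, Proposition~\ref{prop:ssc}(a) gives the stronger bound $|v_i-u_\infty|\le Cu_\infty\delta_i$. So fix $j_0\le i<J$.

\emph{The test function.} Let $h=\lceil n/x_i\rceil$. Define $G(n+j)=\chi_jg_j$, where
\[
\chi_j=\min\{1,(j-i)^+/h\}\,\ind\{j\le2J\},\qquad g_j=\frac1{nx_j\Phi_{j-1}}\asymp x_j^{-2}\quad(j\ge i).
\]
Apply Lemma~\ref{lem:bal}(d) with $\phi(I)=I(I+1)/2$. The integrand on the left is
\[
G\,[nI-\rho N(I+1)]+n(G_+-G)I+\rho(G-G_-)N(I+1).
\]
On $\{S=n+j\}$, identity \eqref{eq:N} gives
\[
nI-\rho N(I+1)=x_jI-(n-x_j)-\rho(R-2I)(I+1).
\]
By Lemma~\ref{lem:bal}(a) and \eqref{eq:Phi}, for $j>i$,
\[
g_j\big[x_j\nu_{n+j}(I)-(n-x_j)u_{n+j}\big]
=v_j\frac{\Phi_j}{\Phi_{j-1}}\Big(1-\frac1{x_j}+\frac1n\Big)-v_{j-1}
=v_j-v_{j-1}+O(v^*/x_j^2).
\]
We bound all other terms by Proposition~\ref{prop:ssc}(b) and (c). In doing so we use $n\le x_j\iota_j$, $n\epsilon+\iota_j\le Cx_j$ and $\epsilon\iota_j\le\log\xi_j$. Also $v^*/x_j^2\le CU_j\iota_j^2g_j$. The result is
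\begin{equation}\label{eq:err}
\Big|\sum_j\chi_j(v_j-v_{j-1})\Big|\le C\sum_{j=i}^{2J+1}\Big[U_j\iota_j^2\,\big(b_j+g_j\log\xi_j\big)+U_j\iota_jr_jg_j\Big],
\end{equation}
where $b_j$ is the value at $S=n+j$ of
\[
n|G_+-2G+G_-|+x_j\big(|G_+-G|+|G-G_-|\big).
\]

\emph{Summing the errors.} By \eqref{eq:Phi}, the first differences of $g$ are $O(g_j/x_j)$. The second differences are $O(g_j/x_j^2)$ for $j>i+1$, except at $j=n$, where they are $O(g_j/n)$. Hence $b_j\le Cg_j$ outside the two groups of indices $\{i,\dots,i+h\}$ and $\{2J,2J+1\}$.

Within either group, $x_j$ varies by a bounded factor. Since $n/h\le x_i$, the sum of $b_j$ over the group is $O(x_jg_j)$. So each group contributes $O(v^*\xi_j^{-2}\log^2\xi_j)=O(v^*\eta(\xi_i))$ through the terms $b_j$.

Next, $U_j\iota_j^2g_j\log\xi_j\asymp v^*nx_j^{-3}\log^3\xi_j$. For $i\le j\le n$ we have $x_j\ge(x_i+j-i)/2$, and for $j\ge n$ we have $x_j=n$. Therefore
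\[
\sum_{j=i}^{2J+1}\frac{n\log^3\xi_j}{x_j^3}\le C\frac{\log^3\xi_i}{\xi_i^2}+C\frac{\log^4n}{n}\le C\eta(\xi_i).
\]

It remains to treat the last term in \eqref{eq:err}. If $j\notin[n/2,2n]$, then $r_j\le C\log n\le C\iota_j$, so this term is dominated by the previous one. On $[n/2,2n]$ we have $x_j\asymp n$ and $\sum_jr_j\le Cn\log^2n$. These indices contribute $O(v^*n^{-1}\log^3n)$.

\emph{Closing the estimate.} Summation by parts in \eqref{eq:err} now gives
\[
\Big|v_{2J}-\frac1h\sum_{s=0}^{h-1}v_{i+s}\Big|\le Cv^*\eta(\xi_i).
\]
Lemma~\ref{lem:bal}(a), Proposition~\ref{prop:ssc}(c) and \eqref{eq:Phi} give $|v_j-v_{j-1}|\le Cv^*\iota_j/n$ for $j>j_0$. So the average differs from $v_i$ by at most $Cv^*h\iota_i/n\le Cv^*\eta(\xi_i)$. As $|v_{2J}-u_\infty|\le Cu_\infty/n$, this proves \eqref{eq:boot}.

Choose $K$ with $C_1\eta(K)\le1/4$. Taking the supremum in \eqref{eq:boot} gives $v^*\le\frac43u_\infty$. Substituting this back proves the proposition.
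\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tilde p_k=u_\infty\rho^n\Phi_{k-n}m_k/m_n$. This is proportional to $\PP(\hat S=k)$, and it equals $u_\infty\rho^k\Phi_{k-n}$ for $k\ge n$. In the first two cases below we show that
\begin{equation}\label{eq:goal}
\sum_{s\ge k}p_s=e^{O(\Delta)}\sum_{s\ge k}\tilde p_s\qquad\text{for all }k\ge0 .
\end{equation}
This suffices, because $k=0$ gives the normalizing constant. Let $K_1\ge K$ be a large absolute constant, determined in Case~1.

\emph{Case 1: $\beta\ge K_1$.} Every $j\ge0$ has $\xi_j\ge\beta$. So Proposition~\ref{prop:local} gives $p_s=(1+O(\Delta))\tilde p_s$ for $s\ge n$. It also shows that \eqref{eq:U} holds at $j=0$ with $U=Cu_n$. By Proposition~\ref{prop:ssc}(d),
\begin{equation}\label{eq:W}
\EE[We^{\epsilon W/2}]\le Cnp_n .
\end{equation}
Put $F=\sum_{s\le n}m_s$ and $H_s=(\lambda m_{s-1})^{-1}\sum_{i<s}m_i$ for $1\le s\le n$. By Lemma~\ref{lem:bal}(b),
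\begin{equation}\label{eq:low}
\sum_{s\le n}m_s(w_n-w_s)=\sum_{s=1}^nH_s\,\EE[W;S=s].
\end{equation}
The sequence $H_s$ is nondecreasing because $m$ is log-concave, and $H_s\le F/(sm_s)$.

Let $L=\lceil4\epsilon^{-1}\log\beta\rceil$. If $K_1$ is large, then $L\le n\epsilon/2$, and so
\[
\frac{nm_n}{(n-L)m_{n-L}}=\prod_{i=n-L}^{n-1}\frac\lambda i\le e^{-\epsilon L/2}\le\beta^{-2}.
\]
The part of \eqref{eq:low} where $s>n-L$ and $W\le L$ is at most $2L^2Fw_n/n$. Everywhere else $H_s\le\beta^{-2}e^{\epsilon W/2}F/(nm_n)$. By \eqref{eq:W}, that part is at most $C\beta^{-2}Fw_n$. Hence \eqref{eq:low} is at most $C\Delta Fw_n$.

Since $w$ is nondecreasing, the $m$-weighted average of $w_n-w_s$ over $k\le s\le n$ is largest for $k=0$. Thus, for every $k\le n$,
\[
\sum_{s=k}^np_s=(1+O(\Delta))\,w_n\sum_{s=k}^nm_s=(1+O(\Delta))\sum_{s=k}^n\tilde p_s .
\]
We take $K_1$ so large that these errors are below $1/2$, and \eqref{eq:goal} follows.

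\emph{Case 2: $\beta<K_1$ and $n\ge4K_1^2$.} Here $\epsilon\le1/2$. Let $j_0$ be the least $j\ge0$ with $\xi_j\ge K$. Then $j_0\le C\sqrt n$, and $x_j\asymp\sqrt n+j$ for $j_0\le j\le n$. Put $X=\min\{n,1/\epsilon\}$. We measure masses in units of $u_\infty\rho^n/n$, so that $\tilde p_{n+j}\asymp\rho^jx_j$ for $j\ge0$. We claim that
\begin{equation}\label{eq:three}
\sum_{j\ge j_0}\rho^jx_j\ge\frac{cX}{\epsilon},\qquad
\sum_{j\ge j_0}\rho^jx_j\delta_j\le Cn\log^5\Big(2+\frac X{\sqrt n}\Big),\qquad
\sum_{s<n+j_0}(p_s+\tilde p_s)\le Cn .
\end{equation}
For the first bound, keep only the terms with $j\ge1/\epsilon$, where $x_j\ge X$.

For the second, the terms with $j\le n$ sum to at most
\[
Cn\sum_{j=0}^ne^{-\epsilon j}\,\frac{\log^4(2+j/\sqrt n)}{\sqrt n+j}\le Cn\log^5(2+X/\sqrt n).
\]
The terms with $j>n$ sum to at most $Cn\rho^n\log^5n$. This is also of the required size, because either $X\ge n^{3/4}$ or $\rho^n\le\exp(-n^{1/4})$.

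For the third, monotonicity of $w$ and $\Phi$ together with Proposition~\ref{prop:local} gives $p_s+\tilde p_s\le C\sqrt n\,m_s/m_n$ for $s<n+j_0$. Moreover $m_{n-d}/m_n\le\exp(2\epsilon d-d(d-1)/2n)$, so $\sum_{s<n+j_0}m_s\le C\sqrt n\,m_n$.

In this case $(n\epsilon/X)\log^5(2+X/\sqrt n)\le C\Delta$. Since $\delta_j$ is nonincreasing for $j\ge j_0$, its $\tilde p$-weighted average over a tail is largest for the tail starting at $j_0$. Proposition~\ref{prop:local} and \eqref{eq:three} therefore show that the ratio of the two sums in \eqref{eq:goal} is $1+O(\Delta)$ for every $k$. They also show that this ratio is $\asymp1$: we have $p_s\asymp\tilde p_s$ for $s\ge n+j_0$, and $n\le CX/\epsilon$. The two facts together give \eqref{eq:goal}.

\emph{Case 3: $n<4K_1^2$.} Now $\Delta\ge c\epsilon$. Both $S$ and $\hat S$ have laws of the form $\rho^ka_k$ with $a_k\uparrow a_\infty$. The tail of such a law at $k$ lies between $\rho^k$ and $\rho^ka_\infty/\epsilon$, and
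\begin{equation}\label{eq:norm}
\epsilon/a_\infty=1-\epsilon\sum_{k\ge0}\rho^k(1-a_k/a_\infty)\ \ge\ a_0/a_\infty .
\end{equation}
For both laws, the sum is at most $C$ and $a_0/a_\infty\ge c\epsilon$. For $S$ this is Lemma~\ref{lem:bal}(e). For $\hat S$, we have $a_k=a_\infty$ when $k\ge2n$, and $a_0/a_\infty=\Phi_0\,n!/n^n$. Hence $\epsilon/a_\infty\ge\max\{1-C\epsilon,c\epsilon\}$, and both tails equal $\rho^ke^{O(\epsilon)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
Let $B_k=n\,\EE[\Phi_{M-n}\mid M\ge k]$. This is nondecreasing in $k$, and $\PP(\hat S\ge k)=\PP(M\ge k)B_k/B_0$. Given $M\ge n+j$, the overshoot is geometric with mean $\rho/\epsilon$. So \eqref{eq:Phi} gives
\[
B_{n+j}\asymp n\epsilon+\min\{n,\,j+1/\epsilon\},\qquad j\ge0 .
\]
We also have $B_0\asymp B_n$. If $\beta\ge1/2$, this holds because $B_0\ge cn\epsilon\ge cB_n$. If $\beta<1/2$, it holds because $\PP(M\ge n)\ge c$, as $\sum_{s<n}m_s\le C\sqrt n\,m_n$. Considering $n\epsilon\le1$ and $n\epsilon>1$ separately shows that $B_k/B_0$ has the order of the last factor in \eqref{eq:order}. Theorem~\ref{thm:main} completes the proof, since $\Delta\le C$.
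\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pref}]
The sequence $\rho^{-k}\PP(S\ge k)=\sum_{s\ge0}\rho^su_{k+s}$ increases to $u_\infty/\epsilon$. By Lemma~\ref{lem:bal}(a), $u_\infty=\nu(I)/n$. The bounds in $x$ follow from $\PP(\epsilon S>x)=\PP(S\ge\lfloor x/\epsilon\rfloor+1)$. Letting $x/\epsilon$ approach large integers from below shows that $\Gamma$ is optimal. Its order follows from \eqref{eq:order} as $k\to\infty$.

Now let $n\epsilon\le1/2$. By Theorem~\ref{thm:main}, $\Gamma=e^{O(\Delta)}a_\infty/\epsilon$, where $a_k=\rho^{-k}\PP(\hat S=k)$. Here $a_\infty/\epsilon\le\rho^{-2n}\le C$. For $k\le n$ we have $a_k/a_\infty\le e\epsilon$. For $k=n(1+y)$ with $0\le y\le1$ we have $a_k/a_\infty=ye^{1-y}+O(\epsilon)$. Since $\int_0^1ye^{1-y}dy=e-2$, the sum in \eqref{eq:norm} equals $(4-e)n+O(1+n^2\epsilon)$. The expansion follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hw}]
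Let $\psi_n(y)=\PP(S\ge n+y\sqrt n)/\PP(\hat S\ge n+y\sqrt n)$. The explicit law of $\hat S$ and dominated convergence show that $(\hat S-n)/\sqrt n$ converges in distribution to $\hat Y$. Monotonicity of $u$ gives $p_k\le\epsilon$, so $Y$ has no atoms. Hence $\psi_n\to\psi$ uniformly on every half-line $(-\infty,y]$, and $\psi\asymp1$ by Theorem~\ref{thm:main}.

Let $A_n=\sum_k\tilde p_k$, which is $\asymp1$ for large $n$ by \eqref{eq:goal}. For $y\ge K$ and $n\ge y^2$, Proposition~\ref{prop:local} gives
\[
\psi_n(y')=A_n\big(1+O(\eta(y))\big)\qquad\text{for all }y'\ge y .
\]
Letting $n\to\infty$ and then $y\to\infty$ shows that $A_n$ converges to some $A>0$. It also shows that $\psi(y)=A(1+O(\eta(y)))$ and that $\psi_n\to\psi$ uniformly on $\mathbb R$. Finally, for $y\ge0$, the tail $\PP(\hat Y\ge y)$ is a constant multiple of $(y+\beta+\beta^{-1})e^{-\beta y}$.
\end{proof}

\begin{thebibliography}{99}
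\bibitem{JHM} P.~R. Jhunjhunwala, D.~Hurtado-Lange, S.~T. Maguluri, Exponential tail bounds on queues: a confluence of non-asymptotic heavy traffic and large deviations, arXiv:2306.10187 (2023).
\bibitem{Kingman} J.~F.~C. Kingman, Two similar queues in parallel, Ann. Math. Statist. 32 (1961) 1314--1323.
\bibitem{FM} R.~D. Foley, D.~R. McDonald, Join the shortest queue: stability and exact asymptotics, Ann. Appl. Probab. 11 (2001) 569--607.
\bibitem{KSM} M.~Kobayashi, Y.~Sakuma, M.~Miyazawa, Join the shortest queue among $k$ parallel queues: tail asymptotics of its stationary distribution, Queueing Syst. 74 (2013); arXiv:1212.0397.
\bibitem{Halfin} S.~Halfin, The shortest queue problem, J. Appl. Probab. 22 (1985) 865--878.
\bibitem{LY} X.~Liu, L.~Ying, Steady-state analysis of load-balancing algorithms in the sub-Halfin--Whitt regime, J. Appl. Probab. 57 (2020).
\bibitem{EG} P.~Eschenfeldt, D.~Gamarnik, Join the shortest queue with many servers. The heavy-traffic asymptotics, Math. Oper. Res. 43 (2018) 867--886.
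\bibitem{Braverman} A.~Braverman, Steady-state analysis of the join-the-shortest-queue model in the Halfin--Whitt regime, Math. Oper. Res. 45 (2020); arXiv:1801.05121.
\bibitem{BM1} S.~Banerjee, D.~Mukherjee, Join-the-shortest queue diffusion limit in Halfin--Whitt regime: tail asymptotics and scaling of extrema, Ann. Appl. Probab. 29 (2019) 1262--1309.
\bibitem{BM2} S.~Banerjee, D.~Mukherjee, Join-the-shortest queue diffusion limit in Halfin--Whitt regime: sensitivity on the heavy-traffic parameter, Ann. Appl. Probab. 30 (2020) 80--144.
\bibitem{ZBM} Z.~Zhao, S.~Banerjee, D.~Mukherjee, Many-server asymptotics for join-the-shortest-queue in the super-Halfin--Whitt scaling window, arXiv:2106.00121.
\bibitem{GW} V.~Gupta, N.~Walton, Load balancing in the nondegenerate slowdown regime, Oper. Res. 67 (2019) 281--294.
\bibitem{You} W.~You, Routing information and stationary limits in many-server load balancing, arXiv:2611.19766 (2026).
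\bibitem{BFW} A.~Budhiraja, E.~Friedlander, R.~Wu, Many-server asymptotics for join-the-shortest-queue: large deviations and rare events, arXiv:1904.04938.
\bibitem{WM} Z.~Wang, S.~T. Maguluri, Tail bounds for queues with abandonment: constant, moderate, large deviations, and efficient concentration, arXiv:2603.14163 (2026).
\bibitem{ES} A.~Eryilmaz, R.~Srikant, Asymptotically tight steady-state queue length bounds implied by drift conditions, Queueing Syst. 72 (2012) 311--359.
\bibitem{PTW} Y.~Peres, K.~Talwar, U.~Wieder, Graphical balanced allocations and the $(1+\beta)$-choice process, Random Structures Algorithms 47 (2015) 760--775.
\bibitem{GZ} P.~W. Glynn, A.~Zeevi, Bounding stationary expectations of Markov processes, IMS Collections 4 (2008) 195--214.
\end{thebibliography}

\appendix

\section{Essential lemmas and their proofs}\label{app:lem}

We use two standard facts \cite{GZ}. The total jump rate is at most $2n$, so $\EE[\LL f]=0$ whenever $\EE|f|<\infty$. Also, if $f,f_1,f_2\ge0$ and $\LL f\le f_1-f_2$, then $\EE f_2\le\EE f_1$. We call the second fact the comparison theorem.

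Fix $\ell\ge1$ and $\kappa\in[0,1/2]$, and define
\[
b=\frac1{1-\kappa},\qquad\theta=\frac{2\rho}{b+\rho},\qquad z_k=\nu_k(D_\ell=0),\qquad
\bar z_k=z_{k-1}+3(1-\theta)\sum_{s\ge0}\theta^sz_{k+s}.
\]

\begin{lemma}\label{lem:exc}
For all integers $t\ge1$ and $d\ge0$,
\[
\EE[Q_{\ell+1};T_\ell=t,D_\ell\ge d]\le n\rho^{n\ell+t}(1-\kappa)^d\,\bar z_{n\ell+t}+2n\,\PP(T_\ell\ge t,\ Q_{\ell+1}<2n\kappa).
\]
\end{lemma}

\begin{proof}
Write $T,D,Q$ for $T_\ell,D_\ell,Q_{\ell+1}$. An arrival lowers $D$ by one if $D\ge1$, and raises $T$ by one otherwise. Departures lower $T$ at rate $Q$ and raise $D$ at rate at most $n-Q$. Put $a=\theta/\rho=2/(b+\rho)$ and
\[
f_0=\ind\{T\ge t\}\,a^{T-t}b^{D-d},\qquad f=\min\{1,f_0\}.
\]
If $T<t$, then $\LL f=\lambda b^{-d}\ind\{T=t-1,D=0\}$.

If $f_0\ge1$, then $f$ is at its maximum, so $\LL f\le-Q\ind\{T=t\}$. This covers all states with $T=t$ and $D\ge d$.

If $0<f_0<1$, then $\LL f\le\LL f_0$. When $D\ge1$,
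\[
\LL f_0/f_0\le\lambda(1/b-1)+(n-Q)(b-1)+Q(1/a-1)=(b-\rho)(n\kappa-Q/2).
\]
This is nonpositive if $Q\ge2n\kappa$. Otherwise we use $\LL f\le2n$. When $D=0$, the inequalities $\lambda a\le n$ and $1/a\le b$ give
\[
\LL f_0/f_0\le\lambda(a-1)+(n-Q)(b-1)+Q(1/a-1)\le n(b-\rho)\le3n(1-\theta).
\]
The lemma follows from $\EE[\LL f]=0$ and $\PP(T=s,D=0)=\rho^{n\ell+s}z_{n\ell+s}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bal}]
Balancing the flow between levels $k-1$ and $k$ gives $\lambda p_{k-1}=\EE[n-I;S=k]$, which is (a). Part (b) follows because $n-I=S-W$, and because $w_k$ is proportional to $u_k$ for $k\ge n$.

For (c), consider the set $\{S\le k,W\ge t\}$. An arrival could enter it only from a state with $I=0$ and $W=t-1$. Such a state has $S=n+t-1\ge k$, so this is impossible. The set is therefore entered only by departures from $\{S=k+1,W\ge t\}$. It is left by every arrival from $\{S=k,W\ge t\}$. Hence $\lambda\PP(S=k,W\ge t)\le n\PP(S=k+1,W\ge t)$.

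For (d), take $f=\rho^{-S}G(S)\phi(I)$. Then
\[
\rho^S\LL f=nG_+\phi((I-1)^+)+\rho G_-\big[N\phi(I+1)+Q_2\phi(I)\big]-(\lambda+n-I)G\phi(I).
\]
Now use $\EE[\LL f]=0$, together with $N+Q_2=n-I$ and $\mathcal AG=nG_++\rho(n-I)G_--(\lambda+n-I)G$.

For (e), we first show that $\EE[y^S]<\infty$ when $1<y<1/\rho$. Let $f=\sum_{\ell=0}^Ly^{T_\ell+n\ell}$. Then
\[
\LL f=(1-1/y)\,y^S\sum_{\ell=0}^Ly^{D_\ell}\big(\lambda y\ind\{D_\ell=0\}-Q_{\ell+1}\big).
\]
Suppose $S>nL$, so that $Q_{L+1}\ge1$. The summand equals $\lambda y-n<0$ for $\ell<\min_iq_i$. It is at most $n$ for $\ell=\min_iq_i$, and at most $-1$ for larger $\ell$. For large $L$ the sum is therefore at most $-1$, and the comparison theorem gives $\EE[y^S]<\infty$.

Consequently $\bar u=\sup_k\zeta^ku_k$ is finite for every $\zeta\in(0,1)$. Take $\kappa=1/(2n)$, so that the last event in Lemma~\ref{lem:exc} is empty. Take $\zeta\ge\max\{(1+\theta)/2,\sqrt{1-\kappa}\}$, so that $\bar z_k\le7\bar u\zeta^{-k}$. For $k>n$ let $\ell=\lceil k/n\rceil-1$. If $I\ge1$, then $D_\ell\ge\ell$. Applying Lemma~\ref{lem:exc} with $t=k-n\ell+d$ for each $d\ge\ell$ gives
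\begin{equation}\label{eq:apriori}
\zeta^k\nu_k(I\ge1)\le7n\bar u\sum_{d\ge k/n-1}(1-\kappa)^{d/2}.
\end{equation}
The coefficient of $\bar u$ depends only on $n$ and $k$, and it decays exponentially in $k$. By (a), there is $k_0$, depending only on $n$, such that $\bar u\le u_{k_0}+\bar u/2$. Letting $\zeta\uparrow1$ gives $u_\infty\le2u_{k_0}$. Since $I\le n-1$ when $S\ge1$, part (a) also gives $u_{k_0}\le n^{k_0}u_0$. The last assertion follows by summing \eqref{eq:apriori} with $\zeta\uparrow1$.
\end{proof}

\begin{lemma}\label{lem:long}
Let $n\ge36$, $\ell,t\ge1$, $d\ge0$ and $0\le\kappa\le\min\{t,n\}/(8n)$. Then
\[
\rho^{-n\ell-t}\,\PP(T_\ell=t,D_\ell\ge d)\le\frac{4n}{\min\{t,n\}}\,e^{-\kappa d}\,\bar z_{n\ell+t}+\mathcal E_t,
\]
where $\mathcal E_t=Cn^3u_\infty e^{-(n+t)/(4\sqrt n)}$.
\end{lemma}

\begin{proof}
We first show that long queues are unlikely. Fix an integer $r\ge1$ and let $\Psi=\sum_i(2^{(q_i-r)^+}-1)$. Put $\tau_0=1/(4\sqrt n)$. Take $\tau=\tau_0$ if $\epsilon\le\tau_0$, and $\tau=0$ otherwise. In both cases $\sigma:=\rho e^{-\tau}\le e^{-\tau_0}$ and $n(e^\tau-1)(1-\sigma)\le1/4$.

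Departures lower $\Psi$ at a total rate of at least $\Psi/2$. An arrival raises $\Psi$ only if all queues have length at least $r$, and then by at most $2^{S/n-r}$. Hence
\[
\LL(e^{-\tau S}\Psi)\le e^{-\tau S}\big(-\Psi/4+n2^{S/n-r}\ind\{S\ge nr\}\big).
\]
We have $p_s\le u_\infty\rho^s$, and $2^{1/n}\le e^{\tau_0/2}$ for $n\ge36$. So the comparison theorem gives $\EE[e^{-\tau S}\Psi]\le Cn^{3/2}u_\infty\sigma^{nr}$. It follows that, for $k\le nr$,
\begin{equation}\label{eq:long}
\PP(S\le k,\ \max_iq_i>r)\le Cn^{3/2}u_\infty\,\rho^k\,e^{-(nr-k)/(4\sqrt n)}.
\end{equation}

Now suppose that $T_\ell=s$ and $Q_{\ell+1}<\min\{s,n\}/4$. Then $S\le k:=n\ell+s$ and $\max_iq_i>r:=\ell+\lfloor4\max\{1,s/n\}\rfloor$. These values satisfy $nr-k\ge n+s$. Summing \eqref{eq:long} over $s\ge t$ gives
\[
\PP\big(T_\ell\ge t,\ Q_{\ell+1}<\min\{t,n\}/4\big)\le Cn^2u_\infty\,\rho^{n\ell+t}e^{-(n+t)/(4\sqrt n)}.
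\]
This event contains the last event in Lemma~\ref{lem:exc}. Outside it, $Q_{\ell+1}\ge\min\{t,n\}/4$ on $\{T_\ell=t\}$. The claim now follows from Lemma~\ref{lem:exc}.
\end{proof}

\section{Proof of results in Section~\ref{sec:jsq}}\label{app:ssc}

\begin{proof}[Proof of Proposition~\ref{prop:ssc}]
Note that $\sum_tt\,\mathcal E_t\le Cn^{-20}u_\infty$ and $\bar z_k\le4u_\infty$. If $t=k-n\ell+d\ge1$, then Lemma~\ref{lem:long} with the largest permitted $\kappa$ gives
\begin{equation}\label{eq:crude}
\nu_k(D_\ell=d)\le\frac{16n\,u_\infty}{\min\{t,n\}}\exp\Big(-\frac{d\min\{t,n\}}{8n}\Big)+\mathcal E_t .
\end{equation}

\emph{Part (a).} For $k\ge2n$ take $\ell=\lfloor k/(2n)\rfloor$. Then $t\ge k/2\ge n$. Summing \eqref{eq:crude} over $d\ge\ell$ gives $\nu_k(I\ge1)\le Cn^4u_\infty e^{-k/(16n)}$. Now sum over levels, using Lemma~\ref{lem:bal}(a).

\emph{Part (b).} Take $\ell=2$ and $k=n+j$. If $R=r\ge1$, then the values $t$ of $T_2$ and $d$ of $D_2$ are $r$ and $r+|j-n|$ in some order, and $d\le2n$. Hence
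\[
d\min\{t,n\}\ge\tfrac12\,r\min\{n,\,r+|j-n|\}.
\]
If $r>r_j$, then $r+|j-n|\ge\frac12(\sqrt n+|j-n|)$. This is clear when $|j-n|\ge\sqrt n$, and otherwise $r\ge\sqrt n$. So $d\min\{t,n\}\ge100\,n\log n$. Summing \eqref{eq:crude} over the at most $2n$ values of $r$ proves (b).

\emph{Part (c).} Take $\ell=1$. Write $x=x_j$ and $\gamma=x/(48n)$. Then $\epsilon\le48\gamma$ and $1/\gamma\le48x$. Let $G(k)=e^{-\gamma|k-n-j|}$. We first prove that
\begin{equation}\label{eq:Z}
Z:=\sum_kG(k)z_k\le CU .
\end{equation}
Lemma~\ref{lem:bal}(d) with $\phi(I)=e^{-\gamma I}$ reads
\[
n(e^\gamma-1)\,\nu\big(G_+\ind\{I=0\}\big)=\nu\Big(e^{-\gamma I}\big[\mathcal AG+(e^\gamma-1)(nG_+-\rho e^{-\gamma}NG_-)\big]\Big).
\]
Since $e^{-\gamma}G\le G_\pm\le e^\gamma G$ and $G_++G_-\le2G\cosh\gamma$, we have $\mathcal AG\le C\gamma G(x+I)$. Since $Q_2\le\min\{n,W\}$ and $W=S-n+I$,
\[
n-\rho N\le n\epsilon+I+Q_2\le2x+|S-n-j|+2I .
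\]
So the square bracket is at most $C\gamma G(x+|S-n-j|+I)$. Using $Ie^{-\gamma I}\le1/\gamma\le48x$ and \eqref{eq:U}, we obtain
\[
xZ\le C\gamma\sum_{s\in\mathbb Z}e^{-\gamma|s|}(x+|s|)\,U(1+|s|/x)\le CxU,
\]
which is \eqref{eq:Z}.

Next take $\kappa=\min\{j,n\}/(8n)$. Then $\epsilon+\kappa\ge6\gamma$, so $\rho e^{-\kappa}\le e^{-6\gamma}$ and $1-\theta\ge2\gamma$. In particular $\theta e^\gamma\le\sqrt\theta$, and therefore
\begin{equation}\label{eq:Zbar}
\sum_{i\ge1}e^{-\gamma i}\bar z_{n+j+i}\le\Big(1+\frac{3(1-\theta)}{1-\sqrt\theta}\Big)Z\le CU .
\end{equation}
Let $h=\lceil n/x\rceil$ and $d\ge2h$. On $\{S=n+j\}$, the event $I\ge d$ is the event $W\ge j+d$. By Lemma~\ref{lem:bal}(c),
\[
\nu_{n+j}(I\ge d)\le\frac1h\sum_{s=0}^{h-1}\nu_{n+j+s}(W\ge j+d)\le\frac1h\sum_{i\ge d}\rho^{-n-j-h}\,\PP(W=j+i,\ I\ge i-h).
\]
Apply Lemma~\ref{lem:long} with $t=j+i$. Here $\min\{t,n\}\ge h$ and $(\rho e^{-\kappa})^{i-h}\le e^{-3\gamma i}$. Together with \eqref{eq:Zbar} and $n/h^2\le\xi_j^2$, this gives
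\[
\nu_{n+j}(I\ge d)\le\frac{4n}{h^2}\sum_{i\ge d}e^{-3\gamma i}\bar z_{n+j+i}+\sum_t\mathcal E_t\le C\xi_j^2e^{-2\gamma d}U+Cn^{-20}u_\infty .
\]
We use this bound for $48\iota_j=\gamma^{-1}\log\xi_j<d\le n$, a range in which $d\ge2h$. For smaller $d$ we use $\nu_{n+j}(I\ge d)\le U$. Summing against $d^{p-1}$ proves (c).

\emph{Part (d).} Now $j=0$, so $\kappa=0$ and $\gamma=\epsilon/48$. Lemma~\ref{lem:long} with $d=0$ gives
\[
t\,\PP(W=t)\le\rho^{n+t}\big(4(n+t)\bar z_{n+t}+t\,\mathcal E_t\big).
\]
Since $1/\epsilon\le n$, we have $(n+t)\rho^te^{\epsilon t/2}\le Cne^{-\gamma t}$. Multiplying by $e^{\epsilon t/2}$, summing over $t$ and using \eqref{eq:Zbar} proves (d).
\end{proof}

\end{document}
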